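# Two-sided bounds on violations of quark-hadron duality from positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Violations of quark-hadron duality can be quantified by the largest deviation $\delta$ of a QCD correlator from its theoretical approximant on a circle $|s|=s_0$ in the complex momentum plane. The existing functional-analysis test bounds $\delta$ from below by the norm $\delta_0$ of a Hankel matrix. It gives no upper bound, and $\delta_0$ can lie well below $\delta$. We remove both limitations by combining the positivity of the spectral function with the accuracy $\epsilon$ of the approximant on the Euclidean axis. With spectral data up to $s_0$, we obtain a closed-form lower bound that tends to $\delta$ itself as $\epsilon\to0$. With data extending beyond $s_0$, we also obtain an upper bound, which differs from the lower one by $O(\epsilon^{\alpha})$ with an explicit $\alpha$. We prove that this exponent is optimal and find the exact asymptotic constant of the associated extremal problem. For a spectral function $\sigma$ that is constant in the unmeasured region, the irreducible uncertainty of the correlator is asymptotically $(2\sigma)^{1-\alpha}(\epsilon/2)^\alpha$. The bounds are illustrated on the resonance model used for the original test.

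## I. Introduction

Predictions of QCD for inclusive observables are obtained from the operator product expansion (OPE), which is defined at Euclidean momenta and must be continued towards the timelike axis. The error made in this continuation is known as duality violation (DV) [1]. It cannot at present be calculated from first principles, and analyses of hadronic $\tau$ decays usually describe it with a model [2,3]. It is therefore important to know how much can be said about its size without one.

Caprini, Golterman and Peris [4] studied the distance $\delta$, in the $L^\infty$ norm on a circle $|s|=s_0$, between the exact correlator and an approximant. They showed that $\delta\ge\delta_0$, where $\delta_0$ is the norm of a Hankel matrix built from the measured spectral function. Mathematically, this is Nehari's theorem [5]. Boito and Caprini [6] extended the method to weighted $L^2$ norms and applied it to pseudodata. These are lower bounds, so they can reject an approximant but cannot validate one. Reference [4] speculated that a small $\delta_0$ signals a small $\delta$, and left the question open.

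The Hankel bound uses only analyticity inside the circle. It ignores the positivity of the spectral function above $s_0$, and it ignores the accuracy of the OPE on the Euclidean axis, which is the premise of the whole approach. We show here that these two properties lead to explicit bounds on $\delta$ from both sides, and we determine the best accuracy that any method can reach with this input. We assume no model for the unmeasured spectral function and no upper bound on it.

Several earlier ideas are relevant. Dispersion relations with a Carleman weight, and error estimates through harmonic measure, are classical tools of analytic extrapolation [7,8]. Power laws for the extrapolation error, with optimal exponents, have been obtained for several classes of functions, including some defined by positivity [9,10]. Constants similar to the one found below occur in the rational approximation of Markov functions [11], which suggested its form. Convex optimization has recently produced certified bounds on smeared spectral functions from positivity and Euclidean data [12–14], through a numerical program for each observable. To our knowledge, neither closed-form two-sided bounds on $\delta$ nor the sharp law (19) have been given before.

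Section II specifies the input and poses an extremal problem. Section III derives the bounds on $\delta$, and Sec. IV solves the extremal problem for small $\epsilon$. Sections V and VI apply the results to the model of Ref. [4]. In Sec. VII we discuss the role of each assumption and the experimental errors, and Sec. VIII concludes.

## II. Formulation of the problem

A light-quark vector correlator satisfies the once-subtracted dispersion relation

$$
\Pi(s)=\Pi(-Q^2)+\int_0^\infty d\nu(x)\left[\frac1{x-s}-\frac1{x+Q^2}\right],\qquad d\nu=\frac{\sigma(x)}{\pi}\,dx\ge0 . \tag{1}
$$

We allow $\nu$ to be any positive measure, so narrow resonances are included. Let $\Pi_{\rm QCD}$ be an approximant with $\Pi_{\rm QCD}(s^*)=\Pi_{\rm QCD}(s)^*$, and put $D=\Pi-\Pi_{\rm QCD}$. The quantity of interest is

$$
\delta=\sup_{0<\theta<2\pi}|D(s_0e^{i\theta})| . \tag{2}
$$

For bounded $D$, the result of Ref. [4] reads

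$$
\delta\ \ge\ \delta_0=\min_{g\in H^\infty}\|D+g\|_{L^\infty}=\|\mathcal H\| . \tag{3}
$$

Here $H^\infty$ is the class of bounded analytic functions in $|s|<s_0$. The Hankel matrix $\mathcal H$ contains the negative-frequency Fourier coefficients of $D$, which are fixed by $\Pi_{\rm QCD}$ and the data below $s_0$.

We use two pieces of information. First, $\nu$ is known on $[0,s_1)$ for some $s_1\ge s_0$. Second,

$$
|\Pi(-q)-\Pi_E(q)|\le\epsilon\qquad\text{for } q\ge Q^2, \tag{4}
$$

where $\Pi_E$ is a known real function growing at most logarithmically. Normally $\Pi_E(q)=\Pi_{\rm QCD}(-q)$. Since Eq. (4) remains true when $Q^2$ is increased, we take $Q^2>s_0$.

Let $\Omega$ be the plane cut along $(-\infty,-Q^2]$ and $[s_1,\infty)$. The change of variable

$$
s=\frac{s_1-Q^2}{2}+R\cos w,\qquad R=\frac{s_1+Q^2}{2},\qquad w=a-iy, \tag{5}
$$

maps the strip $0<a<\pi$ onto $\Omega$, with $y>0$ corresponding to ${\rm Im}\,s>0$. The side $a=0$ is the unmeasured part of the cut, and the side $a=\pi$ is the Euclidean ray. We have

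$$
|s+Q^2|=R(\cosh y+\cos a),\qquad |s-s_1|=R(\cosh y-\cos a).
$$

The harmonic measure of the Euclidean ray is therefore

$$
\alpha(s)=\frac{a(s)}{\pi}=\frac1\pi\arccos\frac{|s+Q^2|-|s-s_1|}{s_1+Q^2}. \tag{6}
$$

Our first task is to bound $\delta$ in terms of this input. The second is to find how much freedom the input leaves. For this purpose let $\Pi_*$ be a reference correlator of the form (1). Let $\mathcal A_\epsilon$ be the class of all functions (1) that have the same spectral measure as $\Pi_*$ below $s_1$ and satisfy Eq. (4) with $\Pi_E(q)=\Pi_*(-q)$. The extremal problem is to find

$$
\rho_\epsilon(s)=\sup_{\Pi\in\mathcal A_\epsilon}|\Pi(s)-\Pi_*(s)| . \tag{7}
$$

The difference $\Pi-\Pi_*$ has no discontinuity below $s_1$, so $\rho_\epsilon$ is defined throughout $\Omega$.

## III. Upper and lower bounds on the distance

For $k\ge0$ we introduce the weight

$$
E_k(s)=\frac{\cosh kw}{\sqrt{s+Q^2}} . \tag{8}
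$$

It has no zeros in $\Omega$, since $|\cosh kw|\ge\sinh ka$. Being even in $w$, it is analytic across $[s_1,\infty)$, where its numerator is $\cos ky$. Its only cut is the Euclidean ray, on which we write $s=-q$ and $w=\pi\mp iu(q)$. Because $|E_k|\le\cosh(\pi k)\,|s+Q^2|^{-1/2}$, Cauchy's theorem gives

$$
E_k(s)=\int_{Q^2}^\infty\frac{d\mu_k(q)}{q+s},\qquad d\mu_k=\frac{\cosh(\pi k)\cos ku(q)}{\pi\sqrt{q-Q^2}}\,dq . \tag{9}
$$

From this we obtain the weighted dispersion relation

$$
E_k(s)\Pi(s)=\int_0^\infty\frac{E_k(x)\,d\nu(x)}{x-s}+\int_{Q^2}^\infty\frac{\Pi(-q)\,d\mu_k(q)}{q+s}. \tag{10}
$$

For constant $\Pi$, this is Eq. (9). For $\Pi=1/(x-s)$, it follows by using Eq. (9) in $[E_k(s)-E_k(x)]/(x-s)$. The general case is the superposition (1).

The superposition converges absolutely. The bracket in Eq. (1) has one sign at $s=-q$, and $\Pi(-q)=O(\ln q)$, which controls the last integral in Eq. (10). The first integral is controlled by the inequality

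$$
\nu([0,q])\le 6q\,[\Pi(-q)-\Pi(-2q)], \tag{11}
$$

which follows directly from Eq. (1).

Keeping only the known parts of Eq. (10) defines an estimate of the correlator:

$$
\hat\Pi_k(s)=\frac1{E_k(s)}\left[\int_{[0,s_1)}\frac{E_k(x)\,d\nu(x)}{x-s}+\int_{Q^2}^\infty\frac{\Pi_E(q)\,d\mu_k(q)}{q+s}\right]. \tag{12}
$$

The remainder is analytic in $\Omega$ and equals

$$
\Pi-\hat\Pi_k=\frac{P_k(s)+e_k(s)}{\cosh kw},\qquad
P_k(s)=\int_{[s_1,\infty)}\sqrt{\frac{s+Q^2}{x+Q^2}}\;\frac{\cos ky(x)}{x-s}\,d\nu(x), \tag{13}
$$

where $e_k$ comes from the Euclidean error. With $\phi=\arg(s+Q^2)$ we have $|q+s|\ge(q-Q^2+|s+Q^2|)\cos(\phi/2)$. Integrating over $q$ gives

$$
|e_k(s)|\le\kappa(s)\,\epsilon\cosh\pi k,\qquad \kappa(s)=\frac1{\cos(\phi/2)} .
$$

The unknown term $P_k$ is controlled by positivity. Choose a real point $b$ with $-Q^2<b<s_1$, and let $P=P_0(b)\ge0$. Then

$$
|P_k(s)|\le\lambda(s)P,\qquad \lambda(s)=\left|\frac{s+Q^2}{b+Q^2}\right|^{1/2}\sup_{x\ge s_1}\frac{x-b}{|x-s|}.
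$$

The number $P$ can in turn be bounded from the input. For $k>0$, put $c=\cosh ka(b)$ and $J=(\hat\Pi_k-\hat\Pi_0)(b)$. The poles at $x=b$ cancel in this difference, so $J$ is real and calculable. Equation (13) gives

$$
J=P+e_0(b)-\frac{P_k(b)+e_k(b)}{c}.
$$

Using $|P_k(b)|\le P$ and $\kappa(b)=1$, we find

$$
P\le\hat P\equiv\frac{cJ+\epsilon(c+\cosh\pi k)}{c-1}\le\frac{(c+1)P+2\epsilon(c+\cosh\pi k)}{c-1}. \tag{14}
$$

We have thus proved that, for every $k>0$ and $s\in\Omega$,

$$
|\Pi(s)-\hat\Pi_k(s)|\le r_k(s)\equiv\frac{\lambda(s)\hat P+\kappa(s)\,\epsilon\cosh\pi k}{\sinh ka(s)} . \tag{15}
$$

Both $\hat\Pi_k$ and $r_k$ depend only on the input. If we choose $\cosh\pi k=1/\epsilon$, then $\hat P$ stays bounded as $\epsilon\to0$ by Eq. (14), and $r_k(s)=O(\epsilon^{\alpha(s)})$.

The first consequence holds for all $s_1\ge s_0$, including the case $s_1=s_0$ of Ref. [4]. With suprema taken over $s=s_0e^{i\theta}$, $0<\theta<2\pi$,

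$$
\delta\ \ge\ \delta_-\equiv\sup_\theta\left[\,|\hat\Pi_k-\Pi_{\rm QCD}|-r_k\right]\ \ge\ \sup_\theta\left[\,|D|-2r_k\right]. \tag{16}
$$

All these points lie in $\Omega$, so $r_k\to0$ at each of them. Hence *the lower bound $\delta_-$ tends to the true distance $\delta$ as $\epsilon\to0$.* Whenever the Hankel bound (3) is not saturated, $\delta_-$ exceeds it for small enough $\epsilon$.

The second consequence requires $s_1>s_0$. We take $b=s_0$. On the circle, the triangle inequality gives $\lambda\le1$ and $a(s)\ge a_0\equiv a(s_0)$. Also $\kappa\le\kappa_0\equiv1/\cos[\frac12\arcsin(s_0/Q^2)]$. Defining $\hat\delta=\sup_\theta|\hat\Pi_k-\Pi_{\rm QCD}|$, we arrive at the two-sided bound

$$
\boxed{\ \hat\delta-r\le\delta\le\hat\delta+r,\qquad r=\frac{\hat P+\kappa_0\,\epsilon\cosh\pi k}{\sinh ka_0}\ } \tag{17}
$$

With the above choice of $k$,

$$
r=O(\epsilon^{\alpha_0}),\qquad \alpha_0=\frac1\pi\arccos\frac{2s_0-s_1+Q^2}{s_1+Q^2}. \tag{18}
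$$

## IV. Solution of the extremal problem

We now state the sharp form of the error estimate. Assume that the spectral function $\sigma_*$ of $\Pi_*$ is continuous and positive on $[s_1,\infty)$, with a positive limit at infinity. We write $\sigma_*(t)$ for its value at $w=\pm it$. *Then, as $\epsilon\to0$, uniformly on compact subsets of $\Omega$,*

$$
\boxed{\ \rho_\epsilon(s)=[1+o(1)]\,N(s)\left(\frac\epsilon2\right)^{\alpha(s)}\ } \tag{19}
$$

*where*

$$
\ln N(s)=\int_{-\infty}^\infty\omega(w,t)\ln[2\sigma_*(t)]\,dt,\qquad \omega(w,t)=\frac1{2\pi}\,\frac{\sin a}{\cosh(t-y)-\cos a}. \tag{20}
$$

The function $\omega$ is the Poisson kernel of the side $a=0$, and its integral is $1-\alpha$. For constant $\sigma_*$, therefore, $N=(2\sigma_*)^{1-\alpha}$.

Equation (19) has the form of the two-constants theorem [8], with the constant $2\sigma_*$ on the cut and $\epsilon/2$ on the ray. That theorem does not apply directly, because the functions in $\mathcal A_\epsilon$ obey no bound on the cut. We first prove that $\rho_\epsilon$ cannot exceed the stated value, and then construct functions that reach it.

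For $\Pi\in\mathcal A_\epsilon$, set

$$
\Delta=\Pi-\Pi_*,\qquad e^{\pi k}=2/\epsilon,\qquad G_\epsilon=e^{kw}\Delta .
$$

Below, $K$ denotes constants independent of $\Pi$ and of $\epsilon$, which is taken small.

*A preliminary bound.* Write $X=x+Q^2$ and $\xi=|s+Q^2|$. By Eqs. (4) and (11), the total variation of $\nu-\nu_*$ on $[s_1,x]$ is at most $KX$. If $x$ is the image of $w=-it$, then

$$
|x-s|^2=R^2[\cosh(t-y)-\cos a]\,[\cosh(t+y)-\cos a].
$$

We use $\cosh z-\cos a\ge\sin^2(a/2)\cosh z$ and $\cosh(t-y)\cosh(t+y)\ge\max(\cosh^2t,\cosh^2y)$. These give

$$
|x-s|\ge\tfrac14\sin^2(a/2)\,(X+\xi).
$$

An integration by parts then yields

$$
\sqrt\xi\int\frac{d|\nu-\nu_*|}{\sqrt X\,|x-s|}\le\frac K{a^2}.
$$

For $a\le\pi/2$ we have $|\phi|\le a$, so $\kappa\le\sqrt2$. Applying Eq. (10) to $\Delta$ with the weight $E_{k'}$, we obtain

$$
|\Delta\cosh k'w|\le K/a^2+\sqrt2\,\epsilon\cosh\pi k' .
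$$

We choose $k'=k$ where $ka\ge1$, and $k'=0$ elsewhere. The result is

$$
|G_\epsilon|\le K/a^2\qquad(0<a\le\pi/2). \tag{21}
$$

The function $\Delta$ is also bounded for $\pi/2\le a\le\pi$. Indeed, Eq. (1) gives there

$$
|\Delta(s)-\Delta(-Q^2-\xi)|\le K\xi\int\frac{d|\nu-\nu_*|}{(X+\xi)^2}\le K .
$$

*The Euclidean side.* We follow the standard proof of Bernstein's inequality. Let $L(z)=\ln|z+\sqrt{z^2-1}|\ge0$ be the Green function of $[-1,1]$. It is subharmonic and satisfies $2|z|-1\le e^{L}\le2|z|+1$.

The function $L(\Delta/\epsilon)$ is bounded and subharmonic in $\pi/2<a<\pi$. It vanishes on $a=\pi$, where $\Delta$ is real and $|\Delta|\le\epsilon$. On $a=\pi/2$ it is at most $\pi k/2+K$, by Eq. (21). The maximum principle bounds it by $(\pi-a)(k+K)$. Since $2|\Delta|/\epsilon=|G_\epsilon|e^{k(\pi-a)}$, this implies

$$
|G_\epsilon|\le e^{K(\pi-a)}+e^{-k(\pi-a)}\qquad(\pi/2\le a<\pi). \tag{22}
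$$

By Eqs. (21) and (22), every sequence $G_\epsilon$ with $\epsilon\to0$ has a subsequence converging locally uniformly in the strip. Let $G$ be such a limit. It is bounded for $a\ge\pi/2$, and $\limsup|G|\le1$ on the side $a=\pi$.

*The timelike side.* Let $T$ and $T_*$ be the contributions of $x\ge s_1$ to the dispersion integrals for $\Pi$ and $\Pi_*$. For $y>0$, positivity gives ${\rm Im}\,T\ge0$, and hence ${\rm Im}\,\Delta\ge-{\rm Im}\,T_*$. In any part of $y>0$ where ${\rm Im}\,T_*\le\tau$, we therefore have

$$
\Phi_\tau\equiv\frac{\Delta}{\Delta+2i\tau},\qquad |\Phi_\tau|\le1,\qquad|\Delta+2i\tau|\ge\tau . \tag{23}
$$

Since $\Delta\to0$ locally uniformly, $e^{kw}\Phi_\tau\to G/(2i\tau)$ along the subsequence.

First take $\tau=\bar\tau\equiv\sup\sigma_*$, for which Eq. (23) holds for all $y>0$. The function $e^{kw}\Phi_{\bar\tau}\,w^2/(w+1)^2$ is bounded and analytic in the half-strip $0<a<\pi/2$, $y>0$. Its modulus is at most $1$ on $a=0$. By Eq. (21), it is at most $K$ on the other two sides. Hence

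$$
|e^{kw}\Phi_{\bar\tau}|\le K|1+1/w|^2 . \tag{24}
$$

The same bound holds for $|G|$ in $0<a\le\pi/2$, the half $y<0$ following by reflection.

Next fix $t>0$ and $\tau>\sigma_*(t)$. In a small half-disk centered at $w=-it$ we have ${\rm Im}\,T_*\le\tau$. There $|\Phi_\tau|\le(1+2|\bar\tau-\tau|/\tau)|\Phi_{\bar\tau}|$. By Eq. (24), $|e^{kw}\Phi_\tau|$ is bounded in the half-disk by some $K'\ge1$ independent of $\epsilon$. On the diameter it is at most $1$.

The two-constants theorem now bounds $|e^{kw}\Phi_\tau|$ by $K'$ raised to the harmonic measure of the arc. This bound passes to the limit $\epsilon\to0$, and it tends to $1$ as $w\to-it$. Letting $\tau$ decrease to $\sigma_*(t)$, we get

$$
\limsup_{w\to\pm it}|G(w)|\le2\sigma_*(t). \tag{25}
$$

The function $G$ is bounded except for at most a power singularity at $w=0$. By the Phragmén–Lindelöf principle, $\ln|G|$ lies below the Poisson integral of its boundary bounds. That is, $|G|\le N$. This holds for every limit $G$, and $e^{-ka}=(\epsilon/2)^\alpha$, so the upper estimate in Eq. (19) follows.

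*Functions that reach the bound.* Fix $0<\gamma<1/2$. Let $\beta(t)$ be the convolution of $(1-2\gamma)\,{\rm sgn}(t)/[2\sigma_*(t)]$ with a normalized Gaussian of width $\eta$. This function is odd, nonnegative for $t>0$, entire, and bounded in every horizontal strip. By uniform continuity, $|\beta|\le(1-\gamma)/(2\sigma_*)$ on the real line when $\eta$ is small. Define $m(t)$ by

$$
\frac1{m}=\frac1{(1-\gamma)\sigma_*}-|\beta| . \tag{26}
$$

Then $m$ is even and continuous, $(1-\gamma)\sigma_*\le m\le2\sigma_*$, and $m|\beta|\le(1-\gamma)/(1+\gamma)<1$.

Let $S(w)$ be the analytic function in the strip that is positive on the real axis and has

$$
\ln|S|=\int\omega(w,t)\ln m(t)\,dt .
$$

It has modulus $m$ on $a=0$ and modulus $1$ on $a=\pi$. By reflection it extends to a bounded function in $0<a<2\pi$. Put $B(w)=i\beta(iw)$, which is real on the real axis and bounded in the same strip. We now choose $e^{-\pi k}=(1-\gamma)\epsilon/2$ and define

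$$
Z=\pm S(w)e^{-kw},\qquad Y=\frac{Z}{1+BZ},\qquad \Delta_\pm=Y(w)+Y(2\pi-w). \tag{27}
$$

The inequality $|BZ|\le(1-\gamma)/(1+\gamma)$ holds on $a=0$. For small $\epsilon$ it also holds on $a=2\pi$, and therefore everywhere in between. Thus $Y$ is bounded and analytic.

The function $\Delta_\pm$ is invariant under $w\to2\pi-w$. It is therefore a bounded, real-analytic function of $s$ whose only cut is $[s_1,\infty)$, and it obeys a once-subtracted dispersion relation. On the Euclidean ray, for small $\epsilon$,

$$
|\Delta_\pm|\le\frac{2e^{-\pi k}}{1-Ke^{-\pi k}}\le\epsilon .
$$

It remains to check positivity. On the upper edge of the cut, $|Z|=m$ and $B=i\beta$ with $\beta\ge0$. The map $Z\to Z/(1+i\beta Z)$ sends $|Z|=m$ to a circle symmetric about the imaginary axis. Its lowest point is the image of $Z=-im$, so

$$
{\rm Im}\,Y\ge-\frac{m}{1+m\beta}=-(1-\gamma)\sigma_* .
$$

The second term of $\Delta_\pm$ is $O(e^{-2\pi k})$ there. Hence $\sigma_*+{\rm Im}\,\Delta_\pm\ge0$ for small $\epsilon$, and $\Pi_*+\Delta_\pm\in\mathcal A_\epsilon$.

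On compact subsets of $\Omega$ we have $\Delta_\pm=\pm S(w)e^{-kw}[1+o(1)]$. Letting $\eta\to0$ and then $\gamma\to0$, we find that $m(t)\to2\sigma_*(t)$ boundedly for $t\ne0$. Therefore $|S|\to N$, which completes the proof of Eq. (19).

The two functions $\Pi_*+\Delta_\pm$ are compatible with the same input. No method, linear or not, can therefore guarantee an error on $\Pi(s)$ asymptotically smaller than Eq. (19).

We can now translate this result into a statement about $\delta$. Let $s_1>s_0$, let $\delta_*$ be the distance (2) for $\Pi_*$, and put $\rho=N(s_0)(\epsilon/2)^{\alpha_0}$. On the circle, $\alpha(s)$ is smallest only at $s=s_0$. Thus Eq. (19) gives

$$
|\delta-\delta_*|\le[1+o(1)]\,\rho\qquad\text{for all }\Pi\in\mathcal A_\epsilon . \tag{28}
$$

The constant cannot be lowered, since it is reached when $\Pi_{\rm QCD}=\Pi_*$.

In the physically typical case the DV peaks on the timelike axis, and the allowed range can be given exactly. Suppose that $D_*=\Pi_*-\Pi_{\rm QCD}$ tends to $\delta_*e^{i\chi}$ as $\theta\to0^+$. Suppose also that $|D_*|\le\delta_*-c_1\theta$ for $0<\theta\le\pi$, with $c_1>0$.

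Only angles $\theta=O(\rho)$ can then contribute to the supremum of $|D_*+\Delta|$. At these angles $\Delta=\Delta(s_0)+o(\rho)$, because $\Delta'\to0$ near $s_0$ by Cauchy's estimate. It follows that $\delta=\delta_*+\Delta(s_0)\cos\chi+o(\rho)$. The real number $\Delta(s_0)$ reaches $\pm[1+o(1)]\rho$, and $\mathcal A_\epsilon$ is convex. The allowed values of $\delta$ therefore form an interval with endpoints

$$
\delta_*\pm\left[\,|\cos\chi|+o(1)\right]N(s_0)\left(\frac\epsilon2\right)^{\alpha_0}. \tag{29}
$$

In particular, the exponent in Eq. (18) is optimal.

## V. Application to a specific model

The model used in Ref. [4], taken from Ref. [2], is

$$
\Pi_{\rm model}=-A\,\psi(v+h),\qquad v=\left(\frac{-s}{\Lambda^2}\right)^\zeta,\qquad A=\frac{2F^2}{\zeta\Lambda^2},\qquad h=\frac{m_0^2}{\Lambda^2}, \tag{30}
$$

where $\psi$ is the digamma function. The parameters are $\zeta=0.95$, $F=133.8$ MeV, $\Lambda=1.189$ GeV and $m_0=0.75$ GeV, so that $A=0.02666$ and $h=0.3979$. Since $\psi$ preserves the upper and lower half-planes, the model has the form (1).

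Its OPE, truncated after ten power corrections, is

$$
\Pi_{\rm OPE}=-A\Big[\ln v-\sum_{n=1}^{10}\frac{(-1)^nB_n(h)}{n\,v^n}\Big],
$$

with $B_n$ the Bernoulli polynomials. In the first quadrant the DV term is

$$
\Pi_{\rm DV}=\frac{2\pi iA\,p}{1-p},\qquad p=e^{-2\pi i(v+h)},
$$

and it is set to zero for ${\rm Re}\,s\le0$.

We take $s_0=1.5\ {\rm GeV}^2$ and $s_1=Q^2=m_\tau^2$, with $m_\tau=1.777$ GeV. From Table II of Ref. [4] we use two values: $\delta=4.76\times10^{-2}$ for $\Pi_{\rm OPE}$, and $\delta=2.45\times10^{-4}$ for $\Pi_{\rm OPE}+\Pi_{\rm DV}$. All other new numbers below are hand evaluations of closed expressions. We do not evaluate $\hat\delta$ itself. Instead, we give limits that the bounds (17) are guaranteed to satisfy.

On the Euclidean ray $v\ge2.145$. The Euler–Maclaurin remainder of $\psi(v+h)$ is $\int_0^\infty\tilde B_{10}(t-h)(v+t)^{-11}dt$, with $\tilde B_n$ the periodic Bernoulli function. We integrate by parts once and use $|\tilde B_{11}|\le2.005\times11!/(2\pi)^{11}$. This gives

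$$
|\Pi_{\rm model}-\Pi_{\rm OPE}|\le\frac{4.01\,A\times10!}{(2\pi v)^{11}}<1.5\times10^{-7}\equiv\epsilon .
$$

To estimate $r$ in advance we need $P$. The reflection formula $\psi(z)=\psi(1-z)-\pi\cot\pi z$ shows that, for $x\ge s_1$,

$$
\sigma(x)\le\pi A\coth(\pi|v|\sin\pi\zeta)<0.107 .
$$

With $a_0=1.0758$, that is $\alpha_0=0.342$, the integral defining $P$ gives

$$
P\le0.107\times\frac2\pi\ln\cot\frac{a_0}4<0.0879 .
$$

For $k=17/4$ we have $\epsilon\cosh\pi k<0.0473$, $\sinh ka_0>48.3$ and $\kappa_0<1.032$. Equation (14) gives $\hat P<0.094$, and Eq. (17) then gives

$$
r<3.0\times10^{-3}. \tag{31}
$$

The interval (17) contains $\delta$, so both of its endpoints lie between $4.1\times10^{-2}$ and $5.4\times10^{-2}$.

A fair comparison requires the exact $\delta_0$, which differs from the value $2.67\times10^{-2}$ obtained in Ref. [4] with a truncated matrix. The reason is that ${\rm Im}\,D$ jumps at $s_0$. For such a jump it is known [15] that

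$$
\delta_0\ge|{\rm Im}\,D(s_0+i0)| .
$$

To see this, take $g$ in Eq. (3) real-analytic, which can be arranged by symmetrization. If the inequality failed, ${\rm Im}\,g$ would keep one sign and stay away from zero on an arc $0<\theta<\theta_0$. The Schwarz formula would then make $g$ diverge logarithmically at $s_0$. In the model $\Pi_{\rm DV}(s_0+i0)=0.03045-0.03651\,i$, so $\delta_0>3.6\times10^{-2}$.

For an upper estimate we take a constant $g$. With $\varphi=\pi(1-\zeta)+\zeta\theta$, we have on the circle

$$
p=-|p|e^{i\vartheta},\qquad |p|=e^{-6.647\sin\varphi},\qquad\vartheta=6.647\cos\varphi-5.642,
$$

and

$$
\Pi_{\rm DV}=2\pi A\,\frac{|p|\sin\vartheta-i\left(|p|\cos\vartheta+|p|^2\right)}{1+2|p|\cos\vartheta+|p|^2}.
$$

On the arc where $\vartheta\ge0$ we have $\vartheta<0.924$ and $\varphi<0.558$, so $\vartheta+\varphi<\pi/2$. Consequently $|p|$, $\vartheta$ and $|p|\cos\vartheta$ all decrease with $\theta$. Both ${\rm Re}\,\Pi_{\rm DV}\ge0$ and $|{\rm Im}\,\Pi_{\rm DV}|$ are then largest at $\theta=0$. On the rest of the upper semicircle $|\Pi_{\rm DV}|<0.006$. Choosing $g=-0.01525$ gives

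$$
\delta_0\le\sqrt{0.0153^2+0.0366^2}+2.5\times10^{-4}<4.0\times10^{-2}.
$$

The results are collected in Table I. The new lower bound exceeds even the exact Hankel norm, and it comes with an upper bound.

**Table I.** The distance between the model and its OPE at $s_0=1.5\ {\rm GeV}^2$, and bounds on it.

| Quantity | Value in units of $10^{-2}$ |
|---|---|
| $\delta_0$ from the truncated matrix [4] | 2.67 |
| exact $\delta_0$ | between 3.6 and 4.0 |
| lower bound $\hat\delta-r$ | above 4.1 |
| true $\delta$ [4] | 4.76 |
| upper bound $\hat\delta+r$ | below 5.4 |

## VI. Strength of the duality violating term

Reference [4] tested the DV term by using $\Pi_{\rm QCD}=\Pi_{\rm OPE}+\mu\,\Pi_{\rm DV}$ and minimizing $\delta_0$ with respect to $\mu$. Since $\Pi_{\rm DV}$ vanishes on the Euclidean axis, $\hat\Pi_k$ and $r$ do not depend on $\mu$. Equation (17) therefore holds for all $\mu$ at once.

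At $\mu=1$, the upper bound is at most $2.45\times10^{-4}+2r<6.3\times10^{-3}$. At $\mu=0$, the lower bound exceeds $4.1\times10^{-2}$. The input thus suffices to prove that the DV term reduces the true error by more than a factor of six. Such a conclusion cannot be drawn from lower bounds alone.

More generally, let $\hat\mu$ minimize $\hat\delta(\mu)$. Then, for any $\mu$,

$$
\delta(\hat\mu)\le\hat\delta(\hat\mu)+r\le\hat\delta(\mu)+r\le\delta(\mu)+2r .
$$

The fitted approximant is within $2r$ of the best one in the family. The same argument applies to any family of DV models that leaves the Euclidean input unchanged.

## VII. Discussion

Each ingredient added to the input of Ref. [4] is necessary for an upper bound.

Without positivity, we could add to $\Pi$ the function $\epsilon\cosh k(\pi-w)$. It has no discontinuity below $s_1$ and is bounded by $\epsilon$ on the Euclidean ray, yet it grows without limit at $s_0$ as $k\to\infty$.

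Without Eq. (4), we could add an arbitrary constant, or a resonance above $s_1$ with an arbitrarily large residue.

Without data beyond $s_0$, we could add a pole $f/(M^2-s)$ with $f>0$ and $M^2>s_0$. It changes the Euclidean values by at most $f/(s_0+Q^2)$ and leaves $\delta_0$ unchanged. However, it makes $\delta$ arbitrarily large as $M^2\to s_0$. A small $\delta_0$ therefore does not imply a small $\delta$, even for positive spectral functions. Equation (17) is the statement that takes the place of this implication.

We have treated the spectral data as exact. Both $\hat\Pi_k(s)$ and $J$ depend linearly on $\sigma$ through explicit kernels, so a full covariance matrix propagates to them exactly. The corresponding question for the Hankel norm was left open in Ref. [4] and studied by simulation in Ref. [6].

If only bin integrals $\nu_j$ are known, positivity limits the resulting error to $\sum_j\nu_j$ times the oscillation of the kernel in bin $j$. This is finite for every nonreal $s$, which suffices for the lower bound (16). The upper bound involves $\theta\to0$, and so it needs local information on $\sigma$ near $s_0$, as does the exact $\delta_0$. The weight also amplifies the errors of the low-energy data, and these should be included in the choice of $k$.

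In QCD, the value of $\epsilon$ is an assumption about the truncation error of the Euclidean OPE, with the subtraction constant fixed by matching. It will be much larger than in the model, and the interval (17) will be correspondingly wider. That interval is valid for every $\epsilon$, whereas Eqs. (19) and (29) are asymptotic. If $\epsilon$ is large, the Hankel bound may be the stronger lower bound, and one should use $\max(\delta_0,\delta_-)$.

## VIII. Conclusions and outlook

We have shown that spectral positivity and the Euclidean accuracy of the OPE turn the lower bound of Ref. [4] into a determination of the size of duality violations. With spectral data up to $s_0$, the lower bound (16) converges to the true distance as $\epsilon\to0$. With data beyond $s_0$, Eq. (17) confines that distance to a calculable interval of width $O(\epsilon^{\alpha_0})$.

We have also found the limit of any such determination. The uncertainty of the correlator is asymptotically $N(s)(\epsilon/2)^{\alpha(s)}$, and it is reached by explicit functions with positive spectral densities. In the model of Ref. [4], the new lower bound exceeds the exact Hankel norm, and the half-width of the interval is less than 7% of the true distance.

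An application to $\tau$-decay and $e^+e^-$ data, including their covariances and a Euclidean error that decreases with momentum, remains to be carried out.
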